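# Mahler measure and the minimal alphabet for parallel addition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let β be an algebraic base with no conjugate of modulus 1, and let M be its Mahler measure. We prove that the smallest alphabet allowing block parallel addition in base β has between M and 8M+1 digits, whatever the degree of β. For classical (1-block) parallel addition, we prove that the congruences modulo βⁿ−1 determine the smallest alphabet to within 8M+1 digits, and essentially to within a factor of 3. Finally, we show that the negative plastic number allows 1-block parallel addition on {0,1}. This answers a question of Frougny, Heller, Pelantová and Svobodová.

## 1. Introduction

Let $\beta\in\mathbb C$ with $|\beta|>1$. An *alphabet* is a finite subset of $\mathbb C$ containing $0$. A map $\varphi$ from $B^{\mathbb Z}$ to sequences is *$k$-block local* if, for some $R$, the entry $\varphi(z)_j$ depends only on $j \bmod k$ and on the word $z_{j-R}\cdots z_{j+R}$.

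A *$k$-block conversion* from an alphabet $B$ to an alphabet $A$ is a $k$-block local map $\varphi:B^{\mathbb Z}\to A^{\mathbb Z}$ such that $\varphi(0)=0$ and
$$\sum_j\varphi(z)_j\beta^j=\sum_j z_j\beta^j$$
for all finitely supported $z$. Addition on $A$ is *$k$-block parallel* if there is a $k$-block conversion from $A+A$ to $A$. The case $k=1$ goes back to Avizienis [3], and the general case to Kornerup [10]. The definition in [5] treats blocks as digits in base $\beta^k$. It is equivalent to ours, as one sees by choosing a word for each block value.

Let $m_1(\beta)$ be the least size of an alphabet of consecutive integers, containing $0$ and $1$, on which addition is 1-block parallel. Define $m_{\rm bl}(\beta)$ in the same way, allowing any $k$. These numbers are finite exactly when $\beta$ is algebraic and has no conjugate of modulus 1 [5, 6]. **We assume this throughout.** Let $f=\sum_{i=0}^d f_iX^i\in\mathbb Z[X]$ be the primitive minimal polynomial of $\beta$, and put
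$$M=|f_d|\prod_{f(\alpha)=0}\max(1,|\alpha|),\qquad L=\sum_i|f_i|.$$

### Previous results

- The general construction of Frougny, Pelantová and Svobodová [6] uses a multiple of $f$ with a dominant coefficient. Its alphabet is larger than that coefficient.
- The same authors [7] proved $m_1\ge\lceil\beta\rceil$ for real $\beta>1$. For algebraic integers they proved $m_1\ge|f(1)|$, and $m_1\ge |f(1)|+2$ if also $\beta>1$.
- The value of $m_1$ is known for integer and rational bases, certain roots of integers, and most quadratic Pisot numbers [5, 7]. The general problem is left open in [7].
- Frougny, Heller, Pelantová and Svobodová [5] obtained $m_{\rm bl}\le2\lfloor\beta\rfloor+1$ for Pisot numbers with the finiteness property (PF), and $m_{\rm bl}\le 2|f_0|-1$ for canonical number systems. They asked whether any base allows parallel addition on a binary alphabet.
- Legerský [11] extended the lower bounds to non-integer digits. Legerský and Svobodová [12] gave a search method for expanding algebraic integers, which need not converge.

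To our knowledge, neither minimum was known for general bases, even in order of magnitude.

### New results

**Theorem A.** *For every base,*
$$M\le m_{\rm bl}(\beta)\le 8M+1 .$$
*More precisely:*

1. *Every integer alphabet has, for some $k$, a $k$-block conversion to $\{a\in\mathbb Z:|a|\le4M\}$. If all conjugates of $\beta$ lie outside the unit circle, $4M$ can be replaced by $M$.*
2. *Every alphabet $A\subset\mathbb C$, $A\neq\{0\}$, that allows block parallel addition has $\#A\ge M$.*
3. *For coprime $a>b\ge1$, we have $m_{\rm bl}(a/b)=a+b$. Here $M=a$, so the constant $8$ cannot be replaced by a constant below $2$.*

In particular, every element of $\mathbb Z[\beta,\beta^{-1}]$ has a finite expansion with integer digits of modulus at most $4M$.

For 1-block addition there is a further obstruction. Let $P$ be the least integer such that, for every $n\ge1$, every class of $\mathbb Z[\beta]/(\beta^n-1)$ contains a number $\sum_{j=0}^{n-1}a_j\beta^j$ with $a_j\in\{0,\dots,P-1\}$. This ring is $\mathbb Z[X]/(f,X^n-1)$, so its order is
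$$\Delta_n=\prod_{\zeta^n=1}|f(\zeta)|.$$
Jensen's formula gives $\Delta_n^{1/n}\to M$. Since $P^n\ge\Delta_n$, we have $P\ge\max(|f(1)|,M)$.

**Theorem B.** *For every base,*
$$P\le m_1(\beta)\le\min\{P+8M+1,\ \ 3P+1,\ \ L\}.$$

Thus $m_{\rm bl}\asymp M$ and $m_1\asymp P$, with absolute constants. The saving achieved by blocks, which is the subject of [5], is of order $P/M$.

The bound $m_1\le L$ is elementary, but it gives exact values. We have $m_1=L$ if all coefficients of $f$ are non-negative. By the bound $|f(1)|+2$ of [7], we also have $m_1=L$ if $\beta>1$ and $f=X^d-t_1X^{d-1}-\dots-t_d$ with all $t_i\ge0$. So $m_1=d+1$ for the $d$-bonacci number, and $m_1=2a+1$ for $\beta^2=a\beta+a$, a case left open in [5].

**Theorem C.** *Let $\beta=-1.3247\ldots$ be the real root of $X^3-X+1$. Every integer alphabet has a 1-block conversion to $\{0,1\}$ in base $\beta$. In particular, addition and subtraction on $\{0,1\}$ are 1-block parallel.*

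The same holds in every base $\gamma$ with $\gamma^n=\beta$, by treating each residue class of positions modulo $n$ separately.

The main upper bounds have two ingredients. Section 3 uses a dimension-free lattice covering theorem to find carries that make all digits small. These carries may depend on the entire input. Sections 4 and 5 show that they can be chosen locally, at the cost of a factor 2 in the block case. We do not obtain useful bounds on the block length or the window size, and we do not determine the best constant in Theorem A.

## 2. Carries and lower bounds

### Notation

Intervals of positions are intervals of integers, and "left" means smaller index. For real sequences, $y\equiv y'$ on $I$ means that $y_j-y'_j\in\mathbb Z$ for $j\in I$. If $I$ is omitted, it is $\mathbb Z$.

Write $(f*y)_j=\sum_i f_iy_{j-i}$. Since $f$ has no zero on the unit circle, the Laurent coefficients of $1/f$ there form a real sequence $w\in\ell^1(\mathbb Z)$. Convolution by $w$ inverts convolution by $f$ on bounded sequences. This device is familiar from the homoclinic coding of toral automorphisms [15].

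For bounded real $y$, put $\|y\|_f=\|f*y\|_\infty$. The *norm* of a sequence always means this norm. We have
$$\|y\|_\infty\le\|w\|_1\|y\|_f,\qquad \|y\|_f\le L\|y\|_\infty .$$

We use two ways of passing from a sequence $y$ to a sequence $y'$.

*Splicing.* If $y$ and $y'$ agree on $d$ consecutive positions, follow $y$ up to these positions and $y'$ afterwards. The result has norm at most $\max(\|y\|_f,\|y'\|_f)$, because each entry of its convolution with $f$ involves only $d+1$ consecutive positions.

*Interpolation.* Let $I$ be an interval of length $n$. Let $\chi$ be $0$ to the left of $I$, $1$ to the right of $I$, and linear in between. For $\bar y=(1-\chi)y+\chi y'$ we have
$$(f*\bar y)_j=(1-\chi_j)(f*y)_j+\chi_j(f*y')_j+\sum_i f_i(\chi_{j-i}-\chi_j)(y'-y)_{j-i}.$$
Hence, with $\kappa=2dL\|w\|_1$,
$$\|\bar y\|_f\le(1+\kappa/n)\max(\|y\|_f,\|y'\|_f).\tag{1}$$

### Constructing conversions

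Fix an integer alphabet $B$ and $\varepsilon>0$. Choose a finitely supported truncation $w'$ of $w$ such that, for all $z\in B^{\mathbb Z}$,
$$x=w'*z\quad\text{satisfies}\quad\|z-f*x\|_\infty\le\varepsilon.\tag{2}$$
Suppose that we can choose $y\equiv x$ as a $k$-block local function of $z$, with $y=0$ when $z=0$. Then $q=x-y$ is an integer sequence, and
$$z\longmapsto z-f*q=f*y+(z-f*x)\tag{3}$$
is a $k$-block conversion, since $f(\beta)=0$. Its output digits are integers within $\varepsilon$ of the entries of $f*y$.

**Proof that $m_1\le L$.** Choose $\theta\in(0,1)$ with $\theta f(1)\notin\mathbb Z$. Take $y\equiv x$ with all $y_j\in[-\theta,1-\theta)$. The entries of $f*y$ lie in the real interval
$$\Big[\sum_{f_i<0}f_i,\ \sum_{f_i>0}f_i\Big]-\theta f(1).$$
This interval contains $0$, has length $L$, and has non-integer endpoints. For small $\varepsilon$, its $\varepsilon$-neighbourhood therefore contains exactly $L$ integers. By (3), every integer alphabet has a 1-block conversion to these $L$ digits. After changing signs if necessary, they include $1$. ∎

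### Lower bounds

If addition on $A$ is $k$-block parallel, then repeated addition gives a $k$-block conversion from every sumset $A+\dots+A$ to $A$.

**Lemma 1.** *If $\varphi$ is a block conversion between integer alphabets, then for every input $z$ the carry sequence $q=w*(z-\varphi(z))$ has integer entries.*

*Proof.* If $z$ is finitely supported, $z-\varphi(z)$ is an integer Laurent polynomial vanishing at $\beta$. By Gauss's lemma it is divisible by $f$ over $\mathbb Z$. For general $z$, apply this to truncations of $z$. Their carries converge pointwise to $q$, by locality and the summability of $w$. ∎

Identify $\mathbb Z[X]/(X^n-1)$ with the $n$-periodic integer sequences. Then $P$ is the least integer with the following property.

> (∗) For every $n$ and every $n$-periodic integer sequence $z$, there is an $n$-periodic integer sequence $q$ such that $z-f*q$ has all entries in $\{0,\dots,P-1\}$.

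Adding a constant to $z$ shows that any set of $P$ consecutive integers can be used here.

**Proof that $P\le m_1$.** Let $A\supseteq\{0,1\}$ be an interval allowing 1-block parallel addition, and let $z$ be an $n$-periodic integer sequence. By adding $f*c$ for a constant integer sequence $c$, we may assume $z\ge0$. The entries of $z$ then lie in a sumset of $A$, which has a 1-block conversion $\varphi$ to $A$. Both $\varphi(z)$ and $q=w*(z-\varphi(z))$ are $n$-periodic. By Lemma 1, $q$ is integral, and $z-f*q=\varphi(z)\in A^{\mathbb Z}$. ∎

In particular, $P$ is finite.

**Proof of Theorem A(2).** Take $0\ne a\in A$. The numbers $a\sum_{j=0}^{n-1}c_j\beta^j$ with $c_j\in\{0,\dots,P-1\}$ take at least $\Delta_n$ values. Their digits $ac_j$ lie in a fixed sumset of $A$. So each of them has an $A$-representation supported in $[-R,n+R)$, with $R$ independent of $n$. Hence $\Delta_n\le(\#A)^{n+2R}$. Take $n$th roots and let $n\to\infty$. ∎

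**Proof of Theorem A(3).** Take $f=a-bX$. Then $w$ is non-negative and supported on $j\ge0$. The upper bound is $L=a+b$.

Suppose that $A=\{A_-,\dots,A_+\}\supseteq\{0,1\}$ allows block parallel addition and $\#A<a+b$. Put $h=A_+-b+1$. At a position where the input is $h$, the carries satisfy $h-aq_j+bq_{j-1}\in A$. Therefore
$$q_{j-1}\ge1\ \Rightarrow\ q_j\ge1,\qquad q_{j-1}\le0\ \Rightarrow\ q_j\le0 .$$

Consider inputs equal to $0$ for $j<0$, to $c$ at $j=0$, and to $h$ for $j>0$. For these, $|q_{-1}|\le\|w\|_1\max_{s\in A}|s|$. So a large positive $c$ forces $q_0\ge1$. If $A_-<0$, a large negative $c$ forces $q_0\le0$. If $A_-=0$, then $c=0$ forces $q_0\le0$ because $w\ge0$; in this case $h=\#A-b>0$ by part (2).

In both cases we have two inputs over a common sumset of $A$, differing at one position, whose carries differ by at least $1$ at every $j\ge0$. But their images under a block conversion differ at only finitely many positions. So the difference of the carries tends to $0$, a contradiction. ∎

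## 3. Rounding at the scale of the Mahler measure

Let $\rho$ be the infimum of the numbers $r$ such that every real sequence is congruent to a bounded sequence of norm at most $r$. We will show that $\rho\le2M$.

**Theorem 2.** *If a lattice $\Lambda\subset\mathbb R^n$ of rank $n$ has a basis whose Gram–Schmidt vectors have Euclidean length at most $1$, then $\Lambda+[-2,2]^n=\mathbb R^n$.*

Banaszczyk and Szarek [4] obtained this with a cube of side $O(\sqrt{\log n})$. Our proof adapts ideas from the solution of the Komlós problem by Guo, Fang and Lu [8]: fibrewise rearrangement, mean heights, and the cosine density, which they credit to Smirnov and Vershynin. Quadratic energy is used in that setting by Akbas and Sra [1], and barycentres by Karingula and Lovett [9]. We do not need the results of these papers.

*Proof.* Let $b_1,\dots,b_n$ be the basis and $h_1,\dots,h_n\le1$ its Gram–Schmidt lengths. Use orthonormal coordinates $s_1,\dots,s_n$ along the Gram–Schmidt vectors. Let $S_i$ be Steiner symmetrization in direction $s_i$: it replaces each chord in that direction by the chord of equal length centred at $s_i=0$. If $K$ is compact and convex, then so is $K^*=S_n\cdots S_1K$, and $K^*$ is symmetric in every coordinate.

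*Step 1. If $(h_1/2,\dots,h_n/2)\in K^*$, then $\Lambda+K=\mathbb R^n$.*

This is clear for $n=1$. For $n>1$, let $K'\subset\mathbb R^{n-1}$ be the section of $S_1K$ at $s_1=h_1/2$. It consists of the points over which $K$ has a chord of length at least $h_1=|b_1|$ in direction $b_1$. The operations $S_2,\dots,S_n$ act within each hyperplane $s_1=\text{const}$, so $(h_2/2,\dots,h_n/2)\in (K')^*$.

By induction, the translates of $K'$ by the projection of $\Lambda$ along $b_1$ cover $\mathbb R^{n-1}$. So any point of $\mathbb R^n$ can be moved by a lattice vector to lie over $K'$. It can then be moved into $K$ by an integer multiple of $b_1$.

*Step 2. A function of small energy on $K^*$.*

Let $K=[-2,2]^n$ in the original coordinates $t_1,\dots,t_n$. Put $\psi=2^{-n/2}\prod_j\cos(\pi t_j/4)$ on $K$, and $\psi=0$ elsewhere. Then $\psi\in H^1(\mathbb R^n)$, $\|\psi\|_2=1$, and
$$\int\partial_{t_j}\psi\,\partial_{t_l}\psi=\frac{\pi^2}{16}\,\delta_{jl}.$$
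Hence $\|\partial_{s_j}\psi\|_2^2=\pi^2/16$ for every $j$.

Let $S_i$ act on non-negative functions by symmetric decreasing rearrangement on each line in direction $s_i$. This preserves the $L^2$ norm, and it does not increase $\|\partial_{s_j}\psi\|_2$ for any $j$. For $j=i$, this is the one-dimensional Pólya–Szegő inequality [13, Lemma 7.17]. For $j\ne i$, it follows by taking difference quotients, because rearrangement is an $L^2$ contraction [13, Theorem 3.5] and commutes with translations in direction $s_j$.

So $\psi^*=S_n\cdots S_1\psi$ vanishes almost everywhere outside $K^*$, and satisfies $\|\psi^*\|_2=1$ and $\|\partial_{s_j}\psi^*\|_2^2\le\pi^2/16$ for all $j$.

*Step 3. The set $K^*$ contains $\{s:\max_j|s_j|\le\frac12\}$.*

The lowest eigenvalue of $-d^2/ds^2+|s|$ on $\mathbb R$ is $\lambda=1.01879\ldots$, where $-\lambda$ is the first zero of the derivative of the Airy function. Indeed, $\mathrm{Ai}(|s|-\lambda)$ is a positive eigenfunction. Rescaling $s$ by $3/4$ gives
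$$\frac9{16}\int g'^2+\frac43\int|s|g^2\ge\lambda\int g^2\qquad(g\in H^1(\mathbb R)).$$
Apply this to $\psi^*$ on the lines in direction $s_j$ and integrate. We obtain
$$\mu_j:=\int|s_j|(\psi^*)^2\ge\frac34\Big(\lambda-\frac{9\pi^2}{256}\Big)>\frac34(1.018-0.347)>\frac12 .$$

If $s\in K^*$, then $(|s_1|,\dots,|s_n|)\in K^*$. Averaging against the probability density $(\psi^*)^2$ gives $(\mu_1,\dots,\mu_n)\in K^*$. The claim follows by symmetry and convexity, and Step 1 finishes the proof. ∎

**Proposition 3.** *We have $\rho\le2M$ and $\rho\le P/2$. If all roots of $f$ lie outside the unit circle, then $\rho\le M/2$.*

*Proof.* Closed balls of $\|\cdot\|_f$ are shift invariant and compact under pointwise convergence. So it suffices to match an arbitrary real sequence $x$ modulo 1 on arbitrarily long finite intervals.

*The bound $2M$.* We first recall Szegő's observation. Let $g$ be the monic real polynomial whose roots are those of $f$, except that each root $\alpha$ with $|\alpha|>1$ is replaced by $1/\bar\alpha$. Then $|f|=M|g|$ on the unit circle. Divide $X^t=p_tg+r_t$ with $\deg r_t<d$. All roots of $g$ lie in the open unit disc, so $r_t\to0$. By Parseval's identity, the Euclidean norms of the coefficient vectors satisfy
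$$\|p_tf\|_2=M\|X^t-r_t\|_2\to M.$$
So, given $\varepsilon>0$, there is a monic real polynomial $p$, of degree $e$ say, with $\|pf\|_2\le M+\varepsilon$.

Let $n>e+d$, and identify $\mathbb R[X]/(X^n-1)$ with $\mathbb R^n$. The vectors $X^jf$, $0\le j<n$, form a basis, since $\Delta_n\ne0$. For $j\ge e$, the vector $X^{j-e}pf$ equals $X^jf$ plus a combination of earlier basis vectors, and has length $\|pf\|_2$. So the Gram–Schmidt lengths with index $j\ge e$ are at most $M+\varepsilon$.

Multiply the first $e$ basis vectors by a small positive number. This does not change the later Gram–Schmidt lengths, and makes all of them at most $M+\varepsilon$. By Theorem 2, for each $n$-periodic real $x$ there is an $n$-periodic real $q$, integral on $[e,n)$, with $\|x-q\|_f\le2(M+\varepsilon)$. Then $x-q\equiv x$ on $[e,n)$. Let $n\to\infty$, and then $\varepsilon\to0$.

*The bound $P/2$.* For periodic $x$, write $f*x=z+\theta$, where $z$ is a periodic integer sequence and $\theta_j\in[-P/2,1-P/2)$. Take $q$ from (∗). Then $\|x-q\|_f\le P/2$.

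*The expanding case.* Here $M=|f_0|$, and $w$ is supported on $j\ge0$. Put $y_j=0$ for $j<0$. For $j=0,1,\dots$, choose $y_j\equiv x_j$ so that $|(f*y)_j|\le|f_0|/2$. The identity $y=w*(f*y)$ of formal power series shows that $y$ is bounded. ∎

## 4. Joining two roundings

Suppose that $y\equiv y'$ on a finite interval $I$. A *join of $y$ to $y'$ on $I$* is a sequence that equals $y$ to the left of $I$, equals $y'$ to the right of $I$, and is congruent to both on $I$. A local algorithm needs joins of small norm, to reconcile choices made independently at different places. Interpolation does not provide them, because it destroys the congruence.

Let $\mathbb T=\mathbb R/\mathbb Z$. A *word* in this section is a finite word over $\mathbb T$. A sequence *reads* the word $V$ on $I$ if its restriction to $I$ is $V$ modulo 1.

**Lemma 4.** *Let $\rho<r_0<r$ and $Y=\{y:\|y\|_f<r_0\}$. There is a word $V$ such that any $y,y'\in Y$ that read $V$ on the same interval $I$ have a join on $I$ of norm less than $r$.*

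The minimal cuts in the proof are analogous to the minimal transition blocks of Allahbakhshi and Quas [2]. The additional ingredient is the connectedness of $\mathbb T^n$.

*Proof.* A *gate* for a word $W$ consists of $d$ consecutive positions in $W$ and real values prescribed at those positions. A sequence reading $W$ *passes* the gate if it takes those values there. A *cut* for $W$ is a finite set of gates such that every $y\in Y$ reading $W$ passes at least one of them.

Every word of length at least $d$ has a cut, because $Y$ is bounded in $\ell^\infty$. Every cut is non-empty, because $r_0>\rho$ implies that every word is read by some element of $Y$. Choose a word $W$ and a cut $C$ for it so that $\#C$ is minimal among all cuts of all words. By minimality, each $g\in C$ is passed by some $y^g\in Y$ reading $W$.

For $u\in\mathbb T^n$, define a relation $\Gamma(u)\subseteq C\times C$ as follows. We put $(g,h)\in\Gamma(u)$ if some element of $Y$ reads $WuW$, passes $g$ in the first copy of $W$, and passes $h$ in the second. Write $S\Gamma(u)$ for the image of $S\subseteq C$ under this relation.

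The gates of $C\setminus S$ in the first copy, together with the gates of $S\Gamma(u)$ in the second, form a cut for $WuW$. Minimality gives
$$\#(S\Gamma(u))\ge\#S\qquad\text{for all }S\text{ and }u.\tag{4}$$

Fix $n$ so large that $(1+\kappa/n)\max_g\|y^g\|_f<r_0$. Interpolating from $y^g$ to a shift of $y^h$ across the $n$ middle positions, and using (1), we get
$$\bigcup_{u\in\mathbb T^n}\Gamma(u)=C\times C.\tag{5}$$

Put $\delta=(r-r_0)/L$. Let $\Gamma^\delta(u)$ be the union of the $\Gamma(u')$ over all $u'$ at sup-distance less than $\delta$ from $u$.

*Claim. If $\emptyset\ne S\ne C$, then $\#(S\Gamma^\delta(u))>\#S$ for some $u\in\mathbb T^n$.*

Suppose not. Then (4) gives $S\Gamma(u')=S\Gamma^\delta(u)=S\Gamma(u)$ whenever $u'$ is within $\delta$ of $u$. So $u\mapsto S\Gamma(u)$ is locally constant, hence constant on $\mathbb T^n$, and its value has $\#S$ elements. By (5), this value is $C$. This contradiction proves the claim.

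By the claim, a suitable product of relations $\Gamma^\delta(u)$ maps a given singleton onto $C$. Append further factors to do the same for each other singleton in turn. By (4), images never become empty, and an image equal to $C$ stays equal to $C$. We obtain
$$\Gamma^\delta(u_1)\cdots\Gamma^\delta(u_m)=C\times C$$
for some $u_1,\dots,u_m$. Put $V=Wu_1W\cdots u_mW$.

Let $y,y'\in Y$ read $V$ on $I$. Then $y$ passes a gate $g_0\in C$ in the first copy of $W$, and $y'$ passes a gate $g_m\in C$ in the last. There are gates $g_1,\dots,g_{m-1}$, and words $u_i'$ within $\delta$ of $u_i$, such that $(g_{i-1},g_i)\in\Gamma(u_i')$ for all $i$.

Splice $y$, suitably shifted witnesses of these $m$ relations, and $y'$ at the gates $g_0,\dots,g_m$. The result lies in $Y$ and reads $Wu_1'W\cdots u_m'W$ on $I$. It equals $y$ to the left of $I$ and $y'$ to the right. Now change its entries in $I$ by less than $\delta$ so that it reads $V$. This gives a join of norm less than $r_0+L\delta=r$. ∎

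A given sequence need not contain $V$. We force $V$ to appear by working with differences of two sequences. This is where the factor 2 enters.

**Proposition 5.** *For every $r>\rho$ there are a shift-invariant set $Z$ of sequences and an integer $N$ such that:*

1. *$0\in Z$, and all elements of $Z$ have norm less than $2r$;*
2. *every real sequence is congruent to an element of $Z$;*
3. *if $y,y'\in Z$ are congruent on an interval $J$ of length $N$, they have a join on $J$ of norm less than $2r$.*

*Proof.* Take $r_0$, $Y$ and $V$ as in Lemma 4. Let $Z$ be the set of differences $v-e$, where $v,e\in Y$ and $v$ reduces modulo 1 to a shift of $\cdots VVV\cdots$. Such $v$ exist because $r_0>\rho$. Taking $e=v$ gives $0\in Z$, and the norm bound is clear. Given a real sequence $x$, taking $e\in Y$ with $e\equiv v-x$ proves property 2.

Choose $n\ge d$ with $(1+\kappa/n)r_0<r$, and put $N=4|V|+n$. Divide $J$ into consecutive intervals $J_1,J_2,J_3$ of lengths $2|V|$, $n$, $2|V|$. Write $y=v-e$ and $y'=v'-e'$.

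Let $\bar e$ interpolate from $e$ to $e'$ across $J_2$, so that $\|\bar e\|_f<r$. Choose $\tilde v\in Y$ with $\tilde v\equiv y+\bar e$. Then $\tilde v\equiv v$ on $J_1$, and $\tilde v\equiv y'+e'=v'$ on $J_3$.

The sequence $v$ reads $V$ on a subinterval of $J_1$, and $v'$ reads $V$ on a subinterval of $J_3$. By Lemma 4, we can join $v$ to $\tilde v$ on the first subinterval, and $\tilde v$ to $v'$ on the second. Splice these two joins on $J_2$.

The resulting sequence $\bar v$ has norm less than $r$. It equals $v$ to the left of $J$, equals $v'$ to the right of $J$, and is congruent to $y+\bar e$ on $J$. So $\bar v-\bar e$ is the required join. ∎

**Corollary 6.** *For all $s>0$ and $r>\rho$ there is an $N$ with the following property. Any two sequences of norm at most $s$ that are congruent on an interval $J$ of length $N$ have a join on $J$ of norm less than $s+2r$.*

*Proof.* Choose $r'\in(\rho,r)$, and let $Z$ and $N'$ be given by Proposition 5 for $r'$. Choose $n\ge d$ with $s\kappa/n<2(r-r')$. Put $N=2N'+n$, and divide $J$ into intervals $J_1,J_2,J_3$ of lengths $N'$, $n$, $N'$.

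Let $y,y'$ be the two sequences, and let $\bar y$ interpolate between them across $J_2$. Choose $e\in Z$ with $e\equiv y-\bar y$. Then $e\equiv0$ on $J_1$ and on $J_3$. Join $0$ to $e$ on $J_1$, join $e$ to $0$ on $J_3$, and splice on $J_2$. The result $\tilde e$ is supported in $J$, is congruent to $y-\bar y$ there, and has norm less than $2r'$. By (1), $\bar y+\tilde e$ is the required join. ∎

## 5. The local algorithms

Fix an integer alphabet $B$ and numbers $r>\rho$ and $\varepsilon>0$. Let $x=w'*z$ be as in (2), with $w'$ supported in $[-R,R]$.

Both algorithms follow the same scheme, with a joining length $N$ and with $D=N+d$.

- Mark some positions, at mutual distance at least $D$. They divide $\mathbb Z$ into *gaps* $G=[t,t')$, which may be infinite.
- For each gap, choose a sequence $y^G$ congruent to $x$ on $[t,t'+N)$.
- At each mark $t$, with gaps $G$ and $G'$ to its left and right, choose a join of $y^G$ to $y^{G'}$ on $[t,t+N)$. Relative to $t$, this choice depends only on the two sequences. The join of $0$ to $0$ is taken to be $0$.
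- Let $y$ equal the chosen join on each $[t,t+N)$, and $y^G$ on the rest of each gap $G$.

Then $y\equiv x$. Any $d+1$ consecutive positions meet at most one joining interval, so on these positions $y$ agrees with one of the joins or with one of the $y^G$. Hence any common bound for the norms of the joins and of the $y^G$ also bounds $\|y\|_f$.

### Proof of Theorem A(1)

Take $Z$ and $N$ from Proposition 5, and mark the multiples of $D$. For $G=[t,t+D)$, choose $y^G\in Z$, relative to $t$, as a function of the restriction of $x$ to $[t,t+D+N)$. Choose $0$ when this restriction is zero. Use the joins of Proposition 5.

Then $y$ is a $D$-block local function of $z$, vanishes for $z=0$, and has norm at most $2r$. So (3) is a $D$-block conversion with digits of modulus at most $2r+\varepsilon$.

Choose $r$ and $\varepsilon$ so that $2r+\varepsilon<\lfloor2\rho\rfloor+1$. The digits are integers, so their modulus is at most $2\rho$. Proposition 3 completes the proof. Taking $B=A+A$, where $A$ is the output alphabet, gives $m_{\rm bl}\le8M+1$. ∎

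### Proof of Theorem B

The inequalities $P\le m_1\le L$ were proved in Section 2. By Proposition 3, it remains to show that $m_1\le P+4\rho+1$. Put $s=P/2+\varepsilon$, and take $N$ from Corollary 6.

*Marks.* We use Krieger's marker construction (see [14, §10.1]). Put $H=D+N+R$, and call $z_{j-H}\cdots z_{j+H}$ the *window* at $j$. List the words in $B^{2H+1}$ that have no period less than $D$. In round $i$, mark each position whose window is the $i$th word, unless a mark from an earlier round lies at distance less than $D$.

If two positions at distance $p$, $0<p<D$, have the same window, then that window has period $p$. So the marks are at least $D$ apart. There are finitely many rounds, so the marking is 1-block local. Every position at distance at least $D$ from all marks has a window with a period less than $D$.

*Short gaps.* Suppose $t'-t<2D$. Since $\rho\le P/2$, we can choose $y^G$ of norm at most $s$. We make this choice, relative to $t$, as a function of the restriction of $x$ to $[t,t'+N)$.

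*Long gaps.* Suppose $t'-t\ge2D$, allowing infinite gaps. The window at each $j\in[t+D,t'-D]$ extends to a bi-infinite sequence with a period less than $D$. By the Fine–Wilf theorem, two such periodic sequences that agree on $2D$ consecutive positions are equal. So all these extensions are one and the same sequence $z^G$. It agrees with $z$ on $[t-N-R,t'+N+R]$, and it can be determined from a bounded neighbourhood of any position of $G$.

For each $\tilde z\in B^{\mathbb Z}$ with a period less than $D$, use (∗) to choose an integer sequence $q(\tilde z)$ with
$$\|\tilde z-f*q(\tilde z)\|_\infty\le P/2,$$
and take $q(0)=0$. We may take $q(\tilde z)$ invariant under the least period of $\tilde z$. Choosing it for one sequence in each shift orbit therefore gives a choice that commutes with the shift. Put
$$y^G=w'*z^G-q(z^G).$$
Then $y^G\equiv x$ on $[t,t'+N)$, and $\|y^G\|_f\le s$ by (2).

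*Conclusion.* Use the joins of Corollary 6. Every choice commutes with the shift and is determined by a bounded part of the input. So $y$ is a 1-block local function of $z$. For $z=0$ there are no marks, and $y=0$.

Thus (3) is a 1-block conversion with digits of modulus at most $P/2+2r+2\varepsilon$. For $r$ close to $\rho$ and small $\varepsilon$, integrality reduces this bound to $P/2+2\rho$. Hence $m_1\le P+4\rho+1$. ∎

**Remark.** In $\mathbb R[X]/(X^n-1)$, each vector $X^jf$ has Euclidean length at most $F=\max_{|\zeta|=1}|f(\zeta)|$. Theorem 2 therefore gives $P\le4F+1$. Since $M\le F$, Theorem B gives the explicit bound $m_1\le12F+2$.

## 6. A binary alphabet: proof of Theorem C

Let $f=X^3-X+1$. Its two non-real roots have modulus $|\beta|^{-1/2}<1$. Fix an integer alphabet $B$, and choose a truncation $w'$ with $\|(w-w')*z\|_\infty\le1/10$ on $B^{\mathbb Z}$. Put
$$q^0=\lfloor w'*z+\tfrac12\rfloor,\qquad u=w*z-q^0,\qquad b=z-f*q^0=f*u .$$
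The integer sequences $q^0$ and $b$ are 1-block local functions of $z$. Each $u_j$ is a continuous function of $z$ in the product topology, and $|u_j|\le3/5$. Hence
$$b_{j+1}=u_{j+1}-u_j+u_{j-2}\in\{-1,0,1\}.\tag{6}$$

Call a position $j$ *negative* if $u_j<0$. Call it *tight* if $b_{j+1}=0$, that is, if $u_j=u_{j+1}+u_{j-2}$. We will construct, by a 1-block local rule, a set $S\subseteq\mathbb Z$ with three properties:

- (a) $S$ consists of negative positions and contains every $j$ with $u_j\le-1/5$.
- (b) If $j\in S$ is tight, then $j+1\in S$ or $j-2\in S$.
- (c) If $j$ is tight and both $j+1$ and $j-2$ lie in $S$, then $j\in S$.

**Step 1. Such a set suffices.** Put $a=z-f*(q^0-\mathbf 1_S)=b+f*\mathbf 1_S$. For $z=0$ there are no negative positions, so $S$ is empty. Thus $z\mapsto a$ is a 1-block conversion, and we only need to check its digits.

Let $\nu$ be the number of true statements among
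$$j+1\in S,\qquad j\notin S,\qquad j-2\in S .$$
Then $a_{j+1}=b_{j+1}+\nu-1$. There are three cases.

- If $b_{j+1}=0$, then (b) gives $\nu\ge1$ and (c) gives $\nu\le2$.
- If $b_{j+1}=1$, the numbers $u_{j+1},-u_j,u_{j-2}$ have sum $1$, and each is at most $3/5$. So two of them are at least $1/5$. By (a), the two corresponding statements are false, and $\nu\le1$.
- If $b_{j+1}=-1$, two of these numbers are at most $-1/5$. By (a), the two corresponding statements are true, and $\nu\ge2$.

In every case $a_{j+1}\in\{0,1\}$.

**Step 2. Finite witnesses.** Call a finite set of negative positions *closed* if it satisfies (b). Any three consecutive negative positions form a closed set. We claim that every negative position lies in a closed set.

Suppose that $j$ is *bad*, meaning negative but in no closed set. Then $j$ is tight, since otherwise $\{j\}$ is closed.

Suppose that $j+1$ is negative. If it is not tight, then $\{j,j+1\}$ is closed. If it is tight, then $j+2$ or $j-1$ is negative, so $j$ is one of three consecutive negative positions. Both cases are impossible. Hence $u_{j+1}\ge0$, and
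$$u_{j-2}=u_j-u_{j+1}\le u_j<0 .$$
The position $j-2$ is also bad, because adding $j$ to a closed set containing $j-2$ gives a closed set.

So all the positions $j-2i$, $i\ge0$, are bad. The numbers $u_{j-2i}$ are non-increasing in $i$ and tend to a limit $\ell\in[-3/5,0)$. Also $u_{j-2i+1}=u_{j-2i}-u_{j-2i-2}\to0$. By (6),
$$b_{j-2i}=u_{j-2i}-u_{j-2i-1}+u_{j-2i-3}\longrightarrow\ell .$$
This is impossible, since $b$ is integral and $\ell$ is not an integer. The claim follows.

**Step 3. A local set satisfying (a) and (b).** For a fixed finite $T\subset\mathbb Z$, the condition that $T$ is closed is an open condition on $z$. By Step 2, the compact set $\{z:u_0\le-1/5\}$ is covered by finitely many cylinders $U_i$, each with a finite set $T_i\ni0$ that is closed for all $z\in U_i$. Cylinders are compact, so there is a $\delta>0$ such that $u_j\le-\delta$ whenever $j\in T_i$ and $z\in U_i$.

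Let $S_0$ be the union of the sets $j+T_i$, over all $i$ and $j$ for which the shifted input $(z_{j+l})_{l\in\mathbb Z}$ lies in $U_i$. This is a 1-block local rule. The set $S_0$ satisfies (a) and (b), and $u\le-\delta$ on $S_0$.

**Step 4. Enforcing (c).** Define
$$S_{t+1}=S_t\cup\{j\text{ tight}:\ j+1\in S_t\text{ and }j-2\in S_t\}.$$
This operation is local and preserves (a) and (b).

A position $j$ first added at stage $t\ge1$ has $u_j=u_{j+1}+u_{j-2}$. Both $j+1$ and $j-2$ are already present, and one of them first appeared at stage $t-1$. By induction, $u_j\le-(t+1)\delta$.

Since $|u_j|\le3/5$, the process stops after at most $1/\delta$ stages, for every input. The final set $S$ is therefore given by a 1-block local rule, and it satisfies (a), (b) and (c). ∎

## References

1. E. Akbas, S. Sra, *Tighter bounds on Komlós discrepancy: existence and algorithmic results*, arXiv:2609.27172.
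2. M. Allahbakhshi, A. Quas, *Class degree and relative maximal entropy*, Trans. Amer. Math. Soc. 365 (2013).
3. A. Avizienis, *Signed-digit number representations for fast parallel arithmetic*, IRE Trans. Electron. Comput. 10 (1961).
4. W. Banaszczyk, S. J. Szarek, *Lattice coverings and Gaussian measures of n-dimensional convex bodies*, Discrete Comput. Geom. 17 (1997).
5. Ch. Frougny, P. Heller, E. Pelantová, M. Svobodová, *k-block parallel addition versus 1-block parallel addition in non-standard numeration systems*, Theoret. Comput. Sci. 543 (2014); arXiv:1312.4858.
6. Ch. Frougny, E. Pelantová, M. Svobodová, *Parallel addition in non-standard numeration systems*, Theoret. Comput. Sci. 412 (2011); arXiv:1102.5683.
7. Ch. Frougny, E. Pelantová, M. Svobodová, *Minimal digit sets for parallel addition in non-standard numeration systems*, J. Integer Seq. 16 (2013), Article 13.2.17.
8. S. Guo, E. X. Fang, J. Lu, *Vector balancing via directional total variation*, arXiv:2609.11189.
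9. S. R. Karingula, S. Lovett, *An elementary proof of the Komlós conjecture*, arXiv:2609.20979.
10. P. Kornerup, *Necessary and sufficient conditions for parallel, constant time conversion and addition*, Proc. 14th IEEE Symposium on Computer Arithmetic, 1999.
11. J. Legerský, *Minimal non-integer alphabets allowing parallel addition*, Acta Polytechnica 58 (2018), 285–291.
12. J. Legerský, M. Svobodová, *Construction of algorithms for parallel addition*, arXiv:1801.01062.
13. E. H. Lieb, M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.
14. D. Lind, B. Marcus, *An Introduction to Symbolic Dynamics and Coding*, Cambridge University Press, 1995.
15. K. Schmidt, *Representations of toral automorphisms*, arXiv:1508.03154.
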